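\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{center}
{\large\bf Information retrieval in logarithmic time and operator growth\\ for sparse spin Hamiltonians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} A chaotic system without spatial structure is expected to spread a local perturbation over its $n$ degrees of freedom in a time of order $\log n$. If the system radiates, a message thrown into it should therefore come back with the radiation after such a time, as Hayden and Preskill argued for black holes. Proofs of this picture have relied on circuits or other time-dependent dynamics. We prove it for a class of time-independent Hamiltonians of bounded degree, namely transverse-field spin models on expander graphs; five-spin interactions suffice. If the system is at infinite temperature, the receiver holds its purification, and a constant number of randomly chosen qubits is emitted per unit time, then the message can be decoded after a time $C\log n$. For the isolated system we show that local operators grow exponentially and that, in a time-integrated sense, they reach a weight of order $n$ within the same time. The proof rests on a convexity inequality for the size of an operator, which holds up to one collective mode associated with the conserved energy.

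\section{Model and result}

\subsection{Introduction}

We are interested in how quickly a quantum system hides information, and how quickly it returns this information when it leaks. Consider $n$ qubits whose Hamiltonian is a sum of bounded terms, each acting on boundedly many qubits, with each qubit entering boundedly many terms. By the Lieb--Robinson bound, a local perturbation needs a time at least $c\log n$ to affect a finite fraction of the system. The question is whether some Hamiltonian of this kind actually works that fast.

\subsubsection{The information mirror}

Hayden and Preskill \cite{HP} considered a black hole that is maximally entangled with radiation held by a receiver. A short message falls in, and the receiver collects the qubits emitted afterwards. Modelling the internal dynamics by a random circuit, they found that the message can be decoded after a logarithmic time. Sekino and Susskind \cite{SS} conjectured that this time scale is optimal and that Hamiltonian systems attain it.

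Lashkari, Stanford, Hastings, Osborne and Hayden \cite{LSHOH} asked for a simple time-independent Hamiltonian that scrambles in logarithmic time. They gave two examples and explained why neither answers the question: the first is a Brownian circuit, and the second is a commuting Ising model, which scrambles only special bases of states. Expander graphs were proposed as the natural setting in \cite{BM,BGL}. The theory for circuits has since been carried much further, see \cite{BF,PBOM}. For time-independent Hamiltonians there is numerical evidence of recovery in the Sachdev--Ye--Kitaev (SYK) model and its sparse variants \cite{NT}; see also the discussion of Problem 4.2 in \cite{Goto}. We know of no proof of retrieval in logarithmic time for a Hamiltonian of the above kind. Theorem \ref{thm:recovery} provides one.

\subsubsection{Operator growth}

The mechanism behind the mirror should be that a local operator evolves into long products of Pauli matrices, and that long products are easily hit by an emission \cite{SY}. Exponential growth of their length has been computed diagrammatically for the SYK model \cite{RSS} and its generalizations to graphs \cite{BGL}. The rigorous results for fixed Hamiltonians mostly go in the other direction: they limit the growth \cite{LSHOH,Parker,CLY,MLD}. Lower bounds on nested commutators \cite{Cao} describe high frequencies and do not yield growth in real time. The difficulty is that no fresh randomness arrives as time goes on, so an operator that has grown may shrink again. We show that expansion of the graph controls this effect up to lengths of order $n$.

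\subsection{Setup}

Consider a simple bipartite graph with vertex set $I=V\cup F$, and write $a\sim b$ for adjacency. The $n$ vertices $v\in V$ carry qubits and have degree $z$. The vertices $f\in F$ label interactions and have degree $k$. The Hamiltonian is
\begin{equation}\label{H}
H=\frac12\sum_{a\in I}g_ah_a,\qquad h_v=\sigma^x_v,\quad h_f=\pm\prod_{v\sim f}\sigma_v^z,\qquad g_v=g>0,\quad g_f=1,
\end{equation}
with arbitrary signs. This is the quantum XORSAT model of \cite{JKSZ}. Note that $h_a$ and $h_b$ anticommute if $a\sim b$ and commute otherwise.

For $S\subset I$, let $\partial S$ be the set of vertices with an odd number of neighbours in $S$. Our first assumption ensures that a short product of terms anticommutes with many other terms.

\begin{assumption}[Expansion]\label{assA}
There are $\delta_0,\eta_V,\eta_F>0$ such that $|\partial S|\ge\eta_V|S|$ for $S\subset V$ and $|\partial S|\ge\eta_F|S|$ for $S\subset F$, whenever $|S|\le\delta_0n$.
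\end{assumption}

The second assumption limits the interference between different ways of growing.

\begin{assumption}[Spectral gap]\label{assB}
The second singular value of the $F\times V$ adjacency matrix is at most $\lambda$, where
\begin{equation}\label{crit}
\eta_V>2g^2,\qquad (\eta_V-2g^2)\big(\tfrac12g^2\eta_F-2\big)>g^2\lambda^2 .
\end{equation}
\end{assumption}

Almost all large graphs of the given degrees satisfy both assumptions if, for example, $(k,z,g^2)=(5,400,20)$ or $(17,17,1)$; see Appendix \ref{app:graphs}. Our results concern one fixed graph, and no average over Hamiltonians is taken. The constants $C,c>0$ depend only on $k,z,g,\delta_0,\eta_V,\eta_F,\lambda$, and $n$ is always larger than some such constant.

\subsection{Emission and messages}

Each qubit $v$ is emitted at an independent exponential time $\tau_v$ of rate $\gamma=r/n$. Thus at most $r$ qubits leave per unit time, on average. Let $\Gamma_t=\{v:\tau_v\le t\}$. The remaining qubits evolve with $H_{\Gamma_t}$, where $H_\Gamma$ is \eqref{H} without the terms that act on a qubit in $\Gamma$. The symbol $\E$ denotes the expectation over the emission times.

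The message occupies a set $M\subset V$ of $q$ qubits. Initially these are maximally entangled with a reference system, and the qubits in $V\setminus M$ are maximally entangled with a register of the receiver. At time $t$ the receiver holds this register and the qubits in $\Gamma_t$, and knows $H$ and the past emission times. Let $\mathcal F_t$ be the largest fidelity (squared overlap) with which the receiver can then restore the maximally entangled state with the reference.

Let $\cP$ be the space of operators on the $n$ qubits, with scalar product $2^{-n}\Tr O^*O'$ and norm $\|\cdot\|$. The Pauli strings form an orthonormal basis, and the \emph{weight} $w$ of a string is the number of its non-identity factors. Let $p_v$ be the projection onto the strings that act trivially on $v$; this is the normalized partial trace. For a Pauli string $P$ we define $P(t)$ by $P(0)=P$ and
\begin{equation}
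\frac{d}{dt}P(t)=-i[H_{\Gamma_t},P(t)]\quad\text{between emissions},\qquad P(\tau_v)=p_vP(\tau_v-).
\end{equation}
Then $\|P(t)\|^2$ is the part of $P$ that is still inside the system.

\subsection{Results}

Assumptions \ref{assA} and \ref{assB} are in force from now on.

\begin{theorem}\label{thm:decay}
Let $P$ be a Pauli string of weight $1\le q\le\log n$, and let $1\le r\le(\log n)^2$. Then
\begin{enumerate}
\item[1)] $\E\|P(t)\|^2\le Ce^{-cr}+n^{-c}$ for all $t\ge C\log n$.
\item[2)] $\E\|P(t)\|^2\ge1-n^{-c}$ for all $t\le c\log n$.
\end{enumerate}
\end{theorem}

Part 2) is a bound of Lieb--Robinson type, included to show that the time in 1) has the optimal order. Part 1) implies that the system is a mirror.

\begin{theorem}\label{thm:recovery}
For every set $M$ of $q\le\log n$ qubits and $1\le r\le(\log n)^2$,
\begin{equation}
\E\,\mathcal F_t\ge1-4^q\big(Ce^{-cr}+n^{-c}\big),\qquad t\ge C\log n .
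\end{equation}
\end{theorem}

\begin{remark}
Fix $\varepsilon>0$. A message of $q\le c'\log n$ qubits is recovered at time $C\log n$ with mean fidelity $1-\varepsilon$, for large $n$, if $r=C'(q+\log(1/\varepsilon))$. For fixed $q$ this rate does not depend on $n$, and only $O(\log n)$ qubits have been emitted.
\end{remark}

The last result concerns the isolated system, $r=0$, where $P(t)=e^{-itH}Pe^{itH}$. Let $\mathbb P_t$ be the probability distribution on Pauli strings given by the squared coefficients of $P(t)$.

\begin{theorem}\label{thm:closed}
Let $r=0$ and let $P$ have weight $1\le q\le\log n$. Then
\begin{enumerate}
\item[1)] $\mathbb P_t(w\le e^{ct})\le Cq\,e^{-ct}$ for $0\le t\le c\log n$.
\item[2)] For every $1\le J\le n^{1/3}$,
\begin{equation}\label{closed}
\int_0^{C\log n}dt\;\mathbb P_t(w\ge cn/J)\ \ge\ c\,(1+\log J).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
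The mean weight equals $\frac18\sum_{v}\sum_{j=x,y,z}\|[\sigma^j_v,P(t)]\|^2$. Hence \eqref{closed} with $J=1$ bounds the time integral of the site-averaged squared commutator from below by a constant. With $J=n^\varepsilon$, it gives a time $t\le C\log n$ at which $\mathbb P_t(w\ge cn^{1-\varepsilon})\ge c\varepsilon$.
\end{remark}

\subsection{Discussion of the results}

\subsubsection{A solvable caricature}

Let $L=[H,\cdot]$, let $N$ measure the size of an operator, and let $A=i[L,N]$ be its velocity. If one had $i[L,A]=\Lambda^2N$, then the mean size would be
\[
\langle N\rangle_t=\langle N\rangle_0\cosh\Lambda t+\Lambda^{-1}\langle A\rangle_0\sinh\Lambda t .
\]
This $su(1,1)$ structure is familiar from the Krylov description of operator growth \cite{Parker,CMP}. For our model even the inequality $i[L,A]\ge cN$ is false, for two reasons. First, $H$ is a sum of short strings and it does not move at all. Second, the size is bounded, so convexity has to fail at sizes of order $n$. We will see that these are the only two obstructions.

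\subsubsection{What is not proved}

Once an operator has reached a weight of order $n$, our estimates do not prevent it from shrinking. This is why \eqref{closed} contains a time integral, and why the receiver in Theorem \ref{thm:recovery} collects qubits throughout the process. We do not prove recovery from $O(1)$ qubits removed at a single instant, which holds for Haar random unitaries \cite{HP}. Nor do we prove the entanglement criterion for product initial states used in \cite{SS,LSHOH}. Everything is at infinite temperature; at low energy and weak field, similar models can be localized \cite{YNL}.

\subsection{Plan of the proof}

In Section \ref{sec:rep} we write $P(t)$ as a superposition of products of terms $h_a$, and we take for $N$ the number of factors. The anticommutation graph also serves as a bookkeeping device in \cite{CF}. In these variables $i[L,A]$ can be computed exactly, which is done in Section \ref{sec:convex}. It consists of a diagonal part, controlled by Assumption \ref{assA}, and a hopping part, controlled by Assumption \ref{assB} except in one uniform mode. The occupation $\nu$ of this mode counts how many times the operator has been multiplied by $H$. Because the energy is conserved, $\nu$ changes slowly. We subtract a multiple of it from the velocity and obtain an operator $Z=A-\kappa\nu$ with $i[L,Z]\ge\mu Z+cN$ at sizes below $\delta n$.

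A bound on the mean of $Z$ would not suffice, since the mean could be carried by a small part of $P(t)$. In Section \ref{sec:proofs} we therefore follow a bounded decreasing function of $Z$. This is the method of positive commutators and propagation observables from scattering theory \cite{Mourre,HSS}. It shows that almost all of $P(t)$ is either lost or passes through sizes of order $n$ before time $C\log n$. That passage takes a time of order one at least, during which emissions destroy it at a rate of order $r$.

\section{Representation by sets of terms}\label{sec:rep}

We fix $P$ of weight $1\le q\le\log n$ and $0\le r\le(\log n)^2$. We regard $\psi_t=P(t)$ as a vector in $\cP$, and put $L_\Gamma=[H_\Gamma,\cdot]$ and $w=\sum_v(1-p_v)$. For a deterministic differentiable family $O_t$ of operators on $\cP$,
\begin{equation}\label{gen}
\frac d{dt}\E\langle\psi_t,O_t\psi_t\rangle=\E\Big\langle\psi_t,\Big(\partial_tO_t+i[L_{\Gamma_t},O_t]+\gamma\sum_{v\in V}(p_vO_tp_v-O_t)\Big)\psi_t\Big\rangle .
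\end{equation}
Emitted qubits do not contribute to the sum, because $p_v\psi_t=\psi_t$ for them. If $O_t$ is diagonal in the Pauli basis, the last term is $-\gamma wO_t$.

\subsection{The configuration space}

For $S\subset I$ write $S_V=S\cap V$ and $S_F=S\cap F$. Given a \emph{seed} $B\subset V$, define
\[
P_S=\prod_{v\in S_V}h_v\ \prod_{f\in S_F}h_f\ \prod_{v\in B}\sigma^z_v .
\]

\begin{lemma}\label{lem:seed}
There are $B$ and $S_*$ with $|B|+|S_*|\le Cq$ such that $P$ equals $P_{S_*}$ up to a phase, and
\begin{equation}\label{seed}
|B\sd\partial S|\ge\max\big(|B|,\tfrac12\eta_F|S|\big)\qquad\text{for }S\subset F,\ |S|\le\delta_0n/4 .
\end{equation}
\end{lemma}

\begin{proof}
Up to a phase, $P=\prod_{v\in S_0}\sigma^x_v\prod_{v\in B_0}\sigma^z_v$ with $|S_0|,|B_0|\le q$. Choose $S_1\subset F$ to minimize $|B_0\sd\partial S_1|$ subject to $|S_1|\le\delta_0n/2$. Put $B=B_0\sd\partial S_1$ and $S_*=S_0\cup S_1$. Then $|B|\le q$ and $\eta_F|S_1|\le|\partial S_1|\le2q$. For $S$ as in \eqref{seed}, the set $S\sd S_1$ competes in the minimization, so $|B\sd\partial S|\ge|B|$. Adding this to $|B\sd\partial S|\ge|\partial S|-|B|$ gives the second bound.
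\end{proof}

We fix this seed and drop the phase. Let $\cK=\bigotimes_{a\in I}\mathbb C^2$, with orthonormal basis $(e_S)_{S\subset I}$ and occupation numbers $n_ae_S=1_{a\in S}\,e_S$. Put
\[
N_V=\sum_{v\in V}n_v,\qquad N_F=\sum_{f\in F}n_f,\qquad N=N_V+N_F,\qquad\cN=N+|B|+1 .
\]
Left multiplication by $h_a$ and anticommutation with $h_a$ are encoded by
\[
\ell_ve_S=e_{S\sd\{v\}},\qquad\ell_fe_S=(-1)^{|\{v\in S:\,v\sim f\}|}e_{S\sd\{f\}},\qquad\pi_ae_S=1_{a\in B\sd\partial S}\,e_S .
\]
Let $\ell_a^+=\ell_a(1-n_a)$ and $\ell_a^-=\ell_an_a$. If $a\sim b$, then $\ell_a^\pm$ anticommutes with $\ell_b^+$ and $\ell_b^-$, and $\ell_a^\pm\pi_b=(1-\pi_b)\ell_a^\pm$. If $a\ne b$ are not adjacent, the operators with index $a$ commute with those with index $b$. Also $[\ell_a^\pm,\pi_a]=0$. The maps $[H,\cdot]$ and $\{H,\cdot\}$ are represented by
\[
L=L_++L_-,\quad L_\pm=\sum_ag_a\ell_a^\pm\pi_a,\qquad E=E_++E_-,\quad E_\pm=\sum_ag_a\ell_a^\pm(1-\pi_a).
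\]
Every $\ell_a$ commutes with every $\ell_b(1-2\pi_b)$. Hence $L+E$ commutes with $L-E$, that is,
\begin{equation}\label{LE}
[L,E]=0 .
\end{equation}
This is the form in which we use conservation of energy. We define
\[
A=i[L,N]=i(L_--L_+),\qquad\nu=\frac1nE_+E_- .
\]
Let $\cK_0=\cK$ if $B\neq\emptyset$, and $\cK_0=e_\emptyset^\perp$ if $B=\emptyset$. This space is invariant under $L_\pm$, $\nu$ and all diagonal operators.

By Assumption \ref{assA}, the $P_S$ with $|S|\le\delta_0n/4$ are orthonormal in $\cP$. We identify them with the $e_S$. Under this identification $p_v=(1-n_v)(1-\pi_v)$, and \eqref{seed} gives
\begin{equation}\label{wN}
c\,\cN\le w\le C\cN\qquad\text{on }\cK_0\cap\{N\le\delta_0n/4\}.
\end{equation}
An operator on $\cK$ that lives on $\{N\le\delta_0n/5\}$ is extended by zero to $\cP$. Since $L$ is self-adjoint on both spaces and changes $N$ by one, its commutator with such an operator is the same in $\cK$ and in $\cP$. The same holds for $L_\Gamma$, which is a partial sum of the terms of $L$. Finally, $\psi_t$ is traceless, so its identified component lies in $\cK_0$.

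\subsection{Local sums}\label{sec:local}

Given a radius $s$, let $Q_a=1$ if the ball of radius $s$ around $a$ meets $B$. Otherwise let $Q_a$ project onto the configurations $S$ that meet this ball. Then $\sum_aQ_a\le C\cN$. A \emph{local sum} is an operator $T=\sum_aT_a$, where $\|T_a\|\le C$ and $T_a$ acts on the tensor factors in that ball. Every local sum has degree $0$. It has degree $1$ if $(1-Q_a)T_a(1-Q_a)=0$ for all $a$, and degree $2$ if $T_a=Q_aT_aQ_a$ for all $a$.

A \emph{polynomial of degree $d$} is a sum of products $n^{1-p}T^{(1)}\cdots T^{(p)}$ of local sums whose degrees add up to at least $d$. The radii and the numbers of factors and summands are bounded by constants. For example, $L_\pm$ and $A$ have degree $2$, $E_\pm$ have degree $1$, and $\nu$ has degree $2$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[1)] A polynomial $T$ of degree $d$ changes $N$ by at most $C$, and its restriction to $\{\cN=m\}$ has norm at most $Cn(m/n)^{d/2}$. In particular $\pm T\le Cn^{1-d/2}\cN^{d/2}$ if $T=T^*$.
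\item[2)] The commutator of two polynomials of degree $2$ has degree $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a local sum of degree $2$, the Cauchy--Schwarz inequality gives $|\langle\phi,T\phi'\rangle|\le C\|\cN^{1/2}\phi\|\|\cN^{1/2}\phi'\|$. For degree $1$, we write $T_a=Q_aT_a+(1-Q_a)T_aQ_a$ and obtain the bound $C\sqrt n\,(\|\cN^{1/2}\phi\|\|\phi'\|+\|\phi\|\|\cN^{1/2}\phi'\|)$. For degree $0$ we have $\|T\|\le Cn$. Since each factor changes $N$ by a bounded amount and $1\le\cN\le Cn$, multiplication yields 1).

The commutator of local sums of degrees $j,j'$ is a local sum, of larger radius, and of degree at least $j+j'-2$. Indeed, enlarging the radius only increases $Q_a$. A product of two nearby terms of degree $2$ is therefore unchanged by the larger projection on either side. A term of degree $2$ is annihilated by the complement of this projection on either side, which settles the case $(j,j')=(2,1)$. The other cases are trivial. Now 2) follows from the Leibniz rule.
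\end{proof}

\subsection{Bounds on commutators}

The next lemma contains everything that we need from the expansion of the graph, apart from \eqref{wN}. It is proved in Section \ref{sec:convex}.

\begin{lemma}[Convexity]\label{lem:convex}
There are constants $c_1,\kappa,\mu>0$ and $0<\delta\le\delta_0/20$ such that, with $Z=A-\kappa\nu$, the following inequalities hold on $\cK_0$:
\begin{align}
i[L,A]&\ge c_1\cN-C\nu-Cn^{-1/2}\cN^{3/2},\label{convex}\\
i[L,Z]-\mu Z&\ge\tfrac14c_1\cN-C\cN\,1_{N>4\delta n}.\label{cone}
\end{align}
\end{lemma}

At early times $\nu$ is negligible, because the operator is still localized. To express this, let $d(a)$ be the graph distance from $a$ to $B\cup S_*$. It is finite, since \eqref{crit} implies $\lambda<\sqrt{zk}$ and hence that the graph is connected. With $\theta=2\max(z,k)$, put
\[
W=1+|B|+\sum_a\theta^{d(a)}n_a\ \ge\ \cN .
\]

\begin{lemma}\label{lem:weights}
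We have $\nu\le CqW/n$ and $\nu^2\le CqW^2/n$. Moreover, let either $D=\cN^{\pm1/2}$ and $T\in\{A,Z\}$, or $D\in\{W,W^2\}$ and $T\in\{L,A\}$. Then $\|DTD^{-1}-T\|\le C$. Hence, for real $s,\alpha$ and for $\rho$ larger than a constant $\rho_0\ge1$,
\begin{equation}\label{group}
\|De^{isT}D^{-1}\|\le e^{C|s|},\qquad\|D(\rho+i(T+\alpha))^{-1}D^{-1}\|\le2/\rho .
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_a\theta^{-d(a)}\le Cq$, we have $\|E_-\phi\|^2\le C(\sum_a\|n_a\phi\|)^2\le Cq\langle\phi,W\phi\rangle$. As $\nu$ commutes with $\cN$ and $\nu\le C\cN$, also $\nu^2\le C\cN^{1/2}\nu\cN^{1/2}\le CqW^2/n$.

For $D=\cN^{\pm1/2}$ the term $\nu$ is unaffected by the conjugation. The blocks of $A$ on $\{\cN=m\}$ have norm $O(m)$ and are multiplied by $1+O(1/m)$.

For $D=W,W^2$, note that $\pi_a=1$ requires that $a\in B$ or that $a$ have an occupied neighbour. Thus $\sum_a\theta^{d(a)}\pi_a\le CW$. If $\pi_a(S)=1$, then also $\pi_a(S\sd\{a\})=1$, so the values of $W$ on these two configurations are comparable. They differ by $\theta^{d(a)}$. The corresponding matrix element of $DTD^{-1}-T$ is therefore at most $C\pi_a\theta^{d(a)}/W$, evaluated on either configuration, and the Schur test applies.

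Finally, \eqref{group} follows because $DTD^{-1}$ is a bounded perturbation of a self-adjoint operator.
\end{proof}

Our propagation observable is built from the decreasing function
\begin{equation}\label{Y}
Y(x)=\frac12-\frac1\pi\arctan x,\qquad Y(x/\rho)=\frac12-\frac1\pi\int_0^\infty ds\;e^{-\rho s}\,\frac{\sin sx}{s}.
\end{equation}
The following chain rule is proved in Appendix \ref{app:comm}.

\begin{lemma}\label{lem:chain}
Let $T\in\{A,Z\}$, $\alpha\in\mathbb R$ and $G=(\rho+i(T+\alpha))^{-1}$. If $\rho_0$ is large enough and $\rho\ge\rho_0$, then
\[
i\Big[L,Y\Big(\frac{T+\alpha}\rho\Big)\Big]=-\frac\rho\pi\,G^*\big(i[L,T]+\Theta\big)G,\qquad\pm\Theta\le\frac C\rho\,\cN .
\]
\end{lemma}

\section{From expansion to convexity}\label{sec:convex}

In this section we prove Lemma \ref{lem:convex}.

\subsection{The double commutator}

We have $i[L,A]=2K$ with $K=[L_-,L_+]$. Write $l_a=\ell_a^-\pi_a$ and $m_a=\ell_a^-(1-\pi_a)$, so that $L_-=\sum_ag_al_a$ and $E_-=\sum_ag_am_a$. Clearly $[l_a,l_a^*]=\pi_a(1-2n_a)$, and $[l_a,l_b^*]=0$ if $a\neq b$ are not adjacent. For $a\sim b$,
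\[
l_al_b^*=\ell_a^-\ell_b^+(1-\pi_a)\pi_b=-\ell_b^+\ell_a^-(1-\pi_a)\pi_b=-m_b^*m_a .
\]
Summing over ordered pairs gives the exact formula
\begin{equation}\label{K}
K=\sum_ag_a^2\pi_a(1-2n_a)-\sum_{a\sim b}g_ag_b\,(m_b^*m_a+l_b^*l_a).
\end{equation}

All operators in \eqref{convex} commute with $N$, so we may work in one sector at a time. If $N>\delta_0n/4$, then \eqref{convex} follows from $K\ge-C\cN$, after enlarging the last constant. Let therefore $\phi\in\cK_0$ lie in a sector with $N\le\delta_0n/4$, and write $\langle T\rangle=\langle\phi,T\phi\rangle$.

On $e_S$ we have $\sum_ag_a^2\pi_a=|\partial S_V|+g^2|B\sd\partial S_F|$. By Assumption \ref{assA} and \eqref{seed}, for any $0<\epsilon<1$ the first sum in \eqref{K} is at least
\begin{equation}\label{diag}
(\eta_V-2g^2)N_V+\big(\tfrac12(1-\epsilon)g^2\eta_F-2\big)N_F+\epsilon g^2|B| .
\end{equation}

For the second sum, we split the $F\times V$ adjacency matrix into the constant matrix with entries $k/n$ and a remainder of norm at most $\lambda$. For any vectors $(u_a)$ in a Hilbert space this gives
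\[
\sum_{a\sim b}g_ag_b\langle u_b,u_a\rangle\le2g\lambda\Big(\sum_v\|u_v\|^2\Big)^{1/2}\Big(\sum_f\|u_f\|^2\Big)^{1/2}+\frac k{2n}\Big\|\sum_ag_au_a\Big\|^2 .
\]
Here we used $4\operatorname{Re}\langle x,x'\rangle\le\|x+x'\|^2$ with $x=\sum_fu_f$ and $x'=g\sum_vu_v$. We take $u_a=m_a\phi\oplus l_a\phi$, for which $\|u_a\|^2=\langle n_a\rangle$. The expectation of the second sum in \eqref{K} is then at most
\begin{equation}\label{hop}
2g\lambda\,\langle N_V\rangle^{1/2}\langle N_F\rangle^{1/2}+\frac k2\langle\nu\rangle+\frac k{2n}\langle L_+L_-\rangle .
\end{equation}
By \eqref{crit}, for small $\epsilon$ the expectation of \eqref{diag} exceeds the first term of \eqref{hop} by at least $c\langle N+|B|\rangle$. On $\cK_0$ we have $N+|B|\ge\cN/2$. Finally, $L_+L_-/n$ has degree $4$, hence also degree $3$, and so it is at most $Cn^{-1/2}\cN^{3/2}$. This proves \eqref{convex}.

\subsection{The energy mode}

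The part of \eqref{LE} that lowers $N$ by two reads $[L_-,E_-]=0$. Therefore
\[
[L,E_-]=[L_+,E_-]=\sum_{a\sim b}g_ag_b\,[l_a^*,m_b],
\]
where the terms with $a=b$ vanish because $\pi_a(1-\pi_a)=0$. Each summand is $\ell_a^+\ell_b^-$ times a diagonal operator, so it is unchanged by $n_a$ on the left and by $n_b$ on the right. Thus $[L,E_-]$ is a local sum of degree $2$, which is one more than a generic commutator with $E_-$ would give. The same holds for $[L,E_+]=-[L,E_-]^*$. It follows that $i[L,\nu]$ has degree $3$, and
\[
\pm i[L,\nu]\le Cn^{-1/2}\cN^{3/2}.
\]
Let $C_1$ be the coefficient of $\nu$ in \eqref{convex}, and choose $\Lambda$ with $A\le\Lambda\cN$. Then
\[
i[L,Z]-\mu Z\ge(c_1-\mu\Lambda)\cN+(\mu\kappa-C_1)\nu-C(1+\kappa)n^{-1/2}\cN^{3/2}.
\]
We take $\mu=c_1/(2\Lambda)$ and $\kappa=C_1/\mu$. The last term is always at most $C\cN$ in absolute value. On $\{N\le4\delta n\}$ it is at most $c_1\cN/4$, provided that $\delta$ is small. This proves \eqref{cone}. \qed

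\section{Analysis of the size dynamics: Proof of main results}\label{sec:proofs}

Fix $R$ with $\sqrt n\le R\le\delta n$. A \emph{cutoff} is a function of $N$ with values in $[0,1]$ that vanishes for $N\ge4R$ and has Lipschitz constant at most $C/R$. Let $\chi$ be a cutoff that equals $1$ for $N\le R$ and $0$ for $N\ge2R$, and let $\Pi_R=1_{R/2\le N\le3R}$.

We use three simple bounds. First, by Lemma \ref{lem:local}, a cutoff has commutators of norm at most $C$ with $L_\Gamma$, $A$ and $Z$. Second, a bounded operator acting in a ball of bounded radius has a commutator of norm at most $C$ with $Z$; for the term $\nu$, use $\|E_\pm\|\le Cn$. Third, \eqref{Y} implies for any $T$ that
\begin{equation}\label{lip}
\|[T,Y(Z/\rho)]\|\le\|[T,Z]\|/\rho .
\end{equation}

\subsection{Early times}

Let $\xi_t=e^{-itL}e_{S_*}\in\cK_0$. By \eqref{group},
\begin{equation}\label{Wxi}
\|W^p\xi_t\|\le Cq^pe^{Ct},\qquad p=1,2 .
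\end{equation}
We first show that $\xi_t$ approximates $\psi_t$ and acquires a large positive velocity.

\begin{lemma}\label{lem:early}
There are constants $b,c_2>0$ such that, for $t\le t_1:=b\log n$,
\begin{gather}
\E\|\psi_t-\chi\xi_t\|^2\le n^{-1/4},\qquad\|\xi_t-\chi\xi_t\|\le n^{-1/4},\label{early1}\\
\langle\xi_t,Y(e^{-c_2t}A)\xi_t\rangle\le Cq\,e^{-c_2t/2}.\label{early2}
\end{gather}
Moreover, with $\rho_1=e^{c_2t_1}$, we have $\E\langle\chi\psi_{t_1},Y(Z/\rho_1)\chi\psi_{t_1}\rangle\le n^{-c}$.
\end{lemma}

\begin{proof}
The equations of motion give
\[
\Big|\frac d{dt}\E\langle\chi\xi_t,\psi_t\rangle\Big|\le\|[\chi,L]\xi_t\|+\E\|(L-L_{\Gamma_t})\chi\xi_t\|+\gamma\|w\chi\xi_t\| .
\]
The first term is at most $C\|W\xi_t\|/R$, and so is $\|\xi_t-\chi\xi_t\|$. A given term of $H$ has been removed by time $t$ with probability at most $k\gamma t$. Hence the second term is at most $C\gamma t\sum_a\|\pi_a\xi_t\|\le C\gamma t\sqrt n\,\|W\xi_t\|$. The third is at most $C\gamma\|W\xi_t\|$. Altogether the derivative is bounded by $C(1+r)(1+t)q\,n^{-1/2}e^{Ct}$. Since $\E\|\psi_t-\chi\xi_t\|^2\le2-2\operatorname{Re}\E\langle\chi\xi_t,\psi_t\rangle$, we get \eqref{early1} for small $b$.

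For \eqref{early2}, fix a constant $\rho\ge\rho_0$ so large that $\pm\Theta\le c_1\cN/2$ in Lemma \ref{lem:chain}. Put $G_\alpha=(\rho+i(A+\alpha))^{-1}$. By Lemma \ref{lem:weights}, the two error terms in \eqref{convex} are at most $Cn^{-1/2}W^2$. Also $A^2\le C\cN^2$, so $1+|A|\le C\cN$ by operator monotonicity of the square root. Thus, on $\cK_0$,
\begin{equation}\label{shift}
i\Big[L,Y\Big(\frac{A+\alpha}\rho\Big)\Big]\le-c\,\frac{1+|A|}{\rho^2+(A+\alpha)^2}+Cn^{-1/2}G_\alpha^*W^2G_\alpha .
\end{equation}
We integrate this against $\alpha^{-1/2}d\alpha$ over $\alpha>0$. The observable becomes $y(A)$, where
\[
y(x)=\int_0^\infty\frac{d\alpha}{\sqrt\alpha}\,Y\Big(\frac{x+\alpha}\rho\Big)=\sqrt2\,\big(\sqrt{x^2+\rho^2}-x\big)^{1/2}.
\]
To see the last equality, integrate by parts and recognize the Poisson integral of $2(-x)_+^{1/2}$. The first term on the right of \eqref{shift} becomes a positive multiple of $(1+|A|)y'(A)$. Since $y'=-y/(2\sqrt{x^2+\rho^2})$, this is at most $-c_2y(A)$ for some $c_2>0$.

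For the second term, the identity $(\rho+i\alpha)G_\alpha=1-iG_\alpha A$ and Lemma \ref{lem:weights} give $\|WG_\alpha\xi_t\|\le C(1+\alpha)^{-1}\|W^2\xi_t\|$. Using \eqref{Wxi}, we arrive at
\[
\frac d{dt}\langle\xi_t,y(A)\xi_t\rangle\le-c_2\langle\xi_t,y(A)\xi_t\rangle+Cq^4n^{-1/2}e^{Ct}.
\]
The initial value is at most $Cq$, because $y(A)\le C\cN$. After decreasing $b$, we conclude that $\langle\xi_t,y(A)\xi_t\rangle\le Cqe^{-c_2t}$ for $t\le t_1$. Now $y$ is decreasing and $y(x)\ge cx^{-1/2}$ for $x\ge1$, so $Y(x/\rho')\le C\sqrt{\rho'}\,y(x)$ for all real $x$ and $\rho'\ge1$. The choice $\rho'=e^{c_2t}$ yields \eqref{early2}.

It remains to replace $A$ by $Z$. By the Duhamel formula and Lemma \ref{lem:weights},
\[
\|(e^{isZ}-e^{isA})\xi_{t_1}\|\le C|s|e^{C|s|}(q/n)^{1/2}\|W\xi_{t_1}\| .
\]
Inserting this in \eqref{Y} gives $\|(Y(Z/\rho_1)-Y(A/\rho_1))\xi_{t_1}\|\le n^{-1/4}$ for small $b$. By \eqref{early1}, $\E\|\chi\psi_{t_1}-\xi_{t_1}\|^2\le Cn^{-1/4}$. The last claim now follows from \eqref{early2}, as $q\le\log n$ and $\rho_1$ is a positive power of $n$.
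\end{proof}

\subsection{Passage through large sizes}

\begin{proposition}\label{prop:passage}
There is a time $t_2=C\log n$, independent of $R$ and $r$, such that
\begin{equation}\label{passage}
\E\|\psi_{t_2}\|^2\le n^{-c}+C\int_0^{t_2}dt\;\E\|\Pi_R\psi_t\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $t\ge t_1$ put $\rho=\rho_1e^{\mu(t-t_1)}$, $Y_t=Y(Z/\rho)$ and $G=(\rho+iZ)^{-1}$. We apply \eqref{gen} to $O_t=\chi Y_t\chi$. The operator on its right-hand side is the sum of four contributions, which we treat in turn.

\emph{The main term} is $\chi(\partial_tY_t+i[L,Y_t])\chi$. Since $\partial_tY_t=\frac\rho\pi G^*\mu ZG$, Lemma \ref{lem:chain} and \eqref{cone} show that its expectation in $\psi_t$ is at most
\begin{equation}\label{main}
-\frac\rho\pi\Big(\frac{c_1}8\|\cN^{1/2}u\|^2-C\|\cN^{1/2}1_{N>4R}\,u\|^2\Big),\qquad u=G\chi\psi_t\in\cK_0 .
\end{equation}
Let $\chi_1$ be a cutoff that equals $1$ for $N\le2R$. Applying $1-\chi_1$ to the equation $(\rho+iZ)u=\chi\psi_t$ gives $(1-\chi_1)u=-iG[Z,\chi_1]u$. The commutator $[Z,\chi_1]$ is bounded and changes $N$ by one. Hence \eqref{group} implies $\|\cN^{1/2}(1-\chi_1)u\|\le C\rho^{-1}\|\cN^{1/2}u\|$. Since $\rho\ge\rho_1$ is large, \eqref{main} is nonpositive.

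\emph{The boundary term} is $i[L,\chi]Y_t\chi$ plus its adjoint. The commutator $[L,\chi]$ is bounded and lives on $\{R-1\le N\le2R+1\}$. Let $\chi_2$ be a cutoff that equals $1$ there and satisfies $\chi_2\le\Pi_R$. We write $[L,\chi]=[L,\chi]\chi_2$ and move $\chi_2$ through $Y_t$ by means of \eqref{lip}. The expectation is then at most $C\|\Pi_R\psi_t\|^2+C/\rho$.

\emph{The removed terms} contribute $-i[L-L_{\Gamma_t},O_t]$. Here $L-L_{\Gamma_t}$ consists of at most $(z+1)|\Gamma_t|$ bounded local operators. By \eqref{lip}, the norm of this contribution is at most $C|\Gamma_t|(1/R+1/\rho)$, and $\E|\Gamma_t|\le rt$.

\emph{The emissions} contribute $\gamma\sum_v\chi(p_vY_tp_v-Y_t)\chi$. Since $Y_t\ge0$,
\[
p_vY_tp_v-Y_t\le-p_vY_t(1-p_v)-(1-p_v)Y_tp_v\le2\|[p_v,Y_t]\|\le C/\rho .
\]
Hence this contribution is at most $Cr/\rho$.

Choose $t_2=C\log n$ so large that $\rho\ge\|Z\|$ at time $t_2$, which is possible as $\|Z\|\le Cn$. Then $Y_{t_2}\ge1/4$. We integrate from $t_1$ to $t_2$ and use Lemma \ref{lem:early} for the initial value. The errors that do not involve $\Pi_R$ add up to a power of $\log n$ times $1/\rho_1+1/R$. Thus $\E\|\chi\psi_{t_2}\|^2$ is bounded by the right-hand side of \eqref{passage}.

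Finally we apply \eqref{gen} to the diagonal operator $1-\chi^2$ on $\cP$. Its expectation vanishes at $t=0$. Emissions only decrease it, and $-i[L_{\Gamma_t},\chi^2]\le C\Pi_R$. Hence $\E\langle\psi_{t_2},(1-\chi^2)\psi_{t_2}\rangle$ is bounded by the integral term in \eqref{passage}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}

Part 2) follows from \eqref{early1}. For part 1), take $R=\delta n$. Since $\|\psi_t\|$ is nonincreasing, by Proposition \ref{prop:passage} it suffices to show that
\begin{equation}\label{absorb}
\int_0^\infty dt\;\E\|\Pi_R\psi_t\|^2\le Ce^{-cr}.
\end{equation}
We use an exponential weight. For $0<\sigma\le R$, let $\varphi$ be the diagonal operator on $\cP$ that equals $0$ for $N\le R/4$, equals $\sigma$ for $N\ge R/2$ and on all strings not identified with a configuration, and is linear in $N$ in between. Put $\Pi'=1_{R/5\le N\le3R}$. By Lemma \ref{lem:local} and \eqref{wN},
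\[
e^{-\varphi}\,i[L_\Gamma,e^{2\varphi}]\,e^{-\varphi}=i\big(e^{-\varphi}L_\Gamma e^\varphi-e^\varphi L_\Gamma e^{-\varphi}\big)\le C_3\sigma\,\Pi',\qquad\gamma w\ge c_3r\,\Pi' .
\]
With $\sigma=c_3r/(2C_3)$, equation \eqref{gen} gives
\[
\frac d{dt}\E\|e^\varphi\psi_t\|^2\le-\frac{c_3r}2\,\E\|\Pi'e^\varphi\psi_t\|^2\le-\frac{c_3r}2\,e^{2\sigma}\,\E\|\Pi_R\psi_t\|^2 .
\]
Since $\|e^\varphi\psi_0\|=1$ and $r\ge1$, integration yields \eqref{absorb}. \qed

\subsection{Proof of Theorem \ref{thm:recovery}}

This is the usual decoupling argument \cite{HP,YK}. Fix the emission times. The reference and the remaining qubits have joint dimension $d=2^{q+n-|\Gamma_t|}$. Their state is
\[
\omega=\frac1d\sum_PP^{\mathsf T}\otimes P(t),
\]
where $P$ runs over the $4^q$ Pauli strings on $M$, and $P(t)$ is regarded as an operator on the remaining qubits. Hence $d\Tr\omega^2=1+\sum_{P\ne1}\|P(t)\|^2$.

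The receiver holds a purification of $\omega$. The state $1/d$ has a purification in which the reference is maximally entangled with $q$ qubits of the receiver. By Uhlmann's theorem, an isometry on the receiver's side maps the first purification to the second with fidelity $(\Tr\sqrt\omega)^2/d$. H\"older's inequality gives $1=(\Tr\omega)^3\le(\Tr\sqrt\omega)^2\Tr\omega^2$. Therefore
\[
\mathcal F_t\ge\frac1{d\Tr\omega^2}\ge1-\sum_{P\ne1}\|P(t)\|^2 ,
\]
and Theorem \ref{thm:decay} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:closed}}

For part 1), let $t\le t_1$ and $\rho=e^{c_2t}$, and let $Q$ project onto $\{\cN\le C\sqrt\rho\}$. Since $|Y(x)-\frac12|\le|x|$, we have $\|(Y(A/\rho)-\frac12)Q\|\le C\rho^{-1/2}$. Together with \eqref{early2}, this gives
\[
\tfrac12\|Q\xi_t\|\le\|Y(A/\rho)\xi_t\|+C\rho^{-1/2}\le Cq^{1/2}\rho^{-1/4}.
\]
By \eqref{wN} and \eqref{early1}, $\mathbb P_t(w\le\sqrt\rho)\le2\|Q\xi_t\|^2+2n^{-1/4}$. This proves 1) for $t\le c\log n$.

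For part 2), note that $\|\psi_t\|=1$ when $r=0$. Proposition \ref{prop:passage} then gives
\[
\int_0^{t_2}dt\;\|\Pi_R\psi_t\|^2\ge c\qquad\text{for all }\sqrt n\le R\le\delta n .
\]
We add these bounds for $R=8^{-j}\delta n$, with integers $0\le j\le\log_8J$. The projections $\Pi_R$ are mutually orthogonal, and $w\ge cn/J$ on their ranges by \eqref{wN}. This proves \eqref{closed}. \qed

\appendix

\section{A chain rule}\label{app:comm}

We prove Lemma \ref{lem:chain}. Put $X=i[L,T]$ and $\phi(x)=\arctan(x/\rho)$, and work in an eigenbasis of $T+\alpha$. Consider matrix elements between eigenvalues $x$ and $x'$, and write $\Delta=x-x'$ and $x_u=x'+u\Delta$. The matrix element of
\[
(G^*)^{-1}\,i[L,\phi(T+\alpha)]\,G^{-1}
\]
is that of $X$ multiplied by
\[
m=(\rho-ix)(\rho+ix')\int_0^1du\,\phi'(x_u)=(\rho^2+xx'-i\rho\Delta)\int_0^1du\,\phi'(x_u).
\]
We insert $xx'=x_u^2+(1-2u)\Delta\,x_u-u(1-u)\Delta^2$ and use $(\rho^2+x_u^2)\phi'(x_u)=\rho$. After integrating the term with $1-2u$ by parts, we find
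\begin{equation}\label{mult}
m=\rho-i\rho\Delta\int_0^1du\,\phi'(x_u)-\Delta^2\int_0^1du\,u(1-u)\,\zeta(x_u),
\end{equation}
where $\zeta(x)=\phi'(x)+(x\phi'(x))'=2\rho^3/(\rho^2+x^2)^2$. The two functions have the Fourier representations
\[
\phi'(x)=\frac12\int_{\mathbb R}ds\,e^{-\rho|s|}e^{isx},\qquad\zeta(x)=\frac12\int_{\mathbb R}ds\,(1+\rho|s|)e^{-\rho|s|}e^{isx}.
\]
Multiplying matrix elements by $\Delta$ amounts to taking the commutator with $T$. Multiplying them by $e^{isx_u}$ amounts to the map $O\mapsto e^{ius(T+\alpha)}Oe^{i(1-u)s(T+\alpha)}$.

In the norm $\|\cN^{-1/2}\cdot\,\cN^{-1/2}\|$, this map is bounded by $e^{C|s|}$, by \eqref{group}. In the same norm, $[T,X]$ and $[T,[T,X]]$ are bounded by $C$, by Lemma \ref{lem:local}. For large $\rho$, the last two terms of \eqref{mult} therefore contribute at most $C$ and $C/\rho$ in that norm. Calling their sum $\rho\Theta$ proves the lemma. \qed

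\section{Random graphs}\label{app:graphs}

We check that the assumptions are not restrictive.

\begin{lemma}
Fix $z,k\ge3$ and $0<\epsilon<1/2$. There is $\delta_0>0$ such that a uniformly random simple bipartite graph with these degrees has, with probability tending to one as $n\to\infty$, the parameters
\[
\eta_V=z-2-2\epsilon,\qquad\eta_F=k-2-2\epsilon,\qquad\lambda=\sqrt{z-1}+\sqrt{k-1}+\epsilon .
\]
\end{lemma}

\begin{proof}
Brito, Dumitriu and Harris \cite{BDH} proved that the second largest adjacency eigenvalue of this random graph is at most $\sqrt{z-1}+\sqrt{k-1}+o(1)$, with probability tending to one. This is the claim about $\lambda$.

The expansion follows from a standard union bound. We may use the configuration model, which is simple with probability bounded away from zero. Let $S$ consist of $s\le\delta_0n$ vertices on one side, of degree $d$, and expose their $ds$ edges one by one. Each edge ends in a vertex already reached with conditional probability at most $Cs/n$. If there are at most $(1+\epsilon)s$ such repetitions, then at least $(d-2-2\epsilon)s$ vertices have exactly one edge to $S$, and these belong to $\partial S$. The probability that some $S$ has more repetitions is at most
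\[
\sum_{1\le s\le\delta_0n}(Cn/s)^s\,2^{ds}\,(Cs/n)^{(1+\epsilon)s}\le\sum_{1\le s\le\delta_0n}\big(C(s/n)^\epsilon\big)^s .
\]
This tends to zero if $\delta_0$ is small.
\end{proof}

At $\epsilon=0$, the main inequality in \eqref{crit} reads $358\cdot28>20(\sqrt{399}+2)^2$ for $(k,z,g^2)=(5,400,20)$, and $13\cdot\frac{11}2>64$ for $(17,17,1)$. Both are true, and they persist for small $\epsilon$. More generally, \eqref{crit} holds for every $k\ge5$ with $g^2=20$ and all sufficiently large $z$.

\end{document}
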